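\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\epsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Error estimates for Darcy's law with a source term]{Darcy's law with a source term: unconditional convergence and error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variant of the JKO scheme introduced by Jacobs, Kim and Tong for Darcy's law with a pressure-dependent source. We prove that it converges for every convex energy and every growth term in their framework. The density, the pressure and the source all converge strongly, and no subsequence is needed. In the same generality, we prove an $L^1$ error bound of order $(\tau\log\frac1\tau)^{1/4}$ for $BV$ data, where $\tau$ is the time step, and we show that the exponent cannot exceed $1/3$. For the R\'enyi energies and merely bounded data, we prove an $H^{-1}$ error bound of order $\tau^{1/2}$ and show that it is optimal. Displacement convexity of the energy is never used. The main new tool is a Kato inequality for the scheme, which controls differences of pressures as well as differences of densities.
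\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the time discretization of the system
$$
\rho_t-\nabla\cdot(\rho\nabla p)=\rho\,G(p,x),\qquad p\in\partial s(\rho)\qquad\hbox{in }Q_T:=\R^d\times[0,T], \leqno (P)
$$
with initial density $\rho_0$. The energy density $s$ is convex, and the growth rate $G$ decreases with the pressure. The model cases are the R\'enyi energies $s_m(\rho)=\rho^m/(m-1)$, $1<m<\infty$, and the constraint $s_\infty$, which vanishes on $[0,1]$ and is infinite elsewhere. The latter gives the incompressible tumor growth model of \cite{PQV}. In terms of $q:=s^*(p)$, the equation reads $\rho_t=\Delta q+\rho G(p,x)$. For a general $s$, neither of $\rho$ and $q$ is a function of the other.

\medskip

Jacobs, Kim and Tong \cite{JKT} approximate $(P)$ by a modification of the JKO scheme \cite{JKO}. They prove convergence along a subsequence in three cases: $s$ is $C^1$, or $G$ is affine in the pressure, or $s=s_\infty$ \cite[Theorems 1.1 and 1.2]{JKT}. These restrictions arise because the pressure is otherwise only known to converge weakly, so that the limit of $\rho\,G(p,x)$ cannot be identified. Convergence of the whole family requires more: either $s\in C^1$ with $a|s'(a)-s'(b)|\le M|a-b|$ locally, or $s=s_\infty$ with $G$ of class $C^2$ in the pressure \cite[Section 8]{JKT}. No rate is given.

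\medskip

Jacobs \cite{Jac} later constructed solutions of $(P)$ for general convex energies, but by vanishing viscosity and not through the scheme. Other variational discretizations of tumor growth models can be found in \cite{CDM,GLM,HR}. When $G=0$, error estimates in $W_2$ are classical for displacement convex energies \cite[Chapter 4]{AGS}. Without displacement convexity, the results we know of are qualitative; see for instance \cite{JKT2,KM}.

\medskip

Our goal is to remove all of the above restrictions and to make the convergence quantitative. To our knowledge, these are the first error estimates for the scheme of \cite{JKT}.

\subsection{The discrete-in-time scheme}

Fix $\tau>0$ and a large convex domain, and let $\rho^0=\rho_0$. The scheme of \cite{JKT} is
\begin{equation}\label{scheme}
(\rho^{n+1},\mu^{n+1})=\operatorname*{argmin}_{\rho,\ \mu\ll\rho^n}\ \int s(\rho)+\tau\int\rho^nF\Big(\frac{\mu}{\rho^n},x\Big)+\frac1{2\tau}W_2^2(\rho,\rho^n+\tau\mu),
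\end{equation}
where $F(\cdot,x)$ is convex with $\partial_zF(z,x)=\{-b: G(b,x)=z\}$. The pressure $p_{n+1}$ is the minimal $c$-concave maximizer of the dual functional
$$
\int\rho^n\big(p^c+\tau\bar G(p^c,x)\big)-\int s^*(p).
$$
Here $\partial_z\bar G=G$, $c(x,y)=|x-y|^2/(2\tau)$, and $p^c(y)=\inf_x\,[p(x)+c(x,y)]$. For $t\in[n\tau,(n+1)\tau)$ we set
$$
\rho^\tau=\rho^{n+1},\qquad \mu^\tau=\mu^{n+1},\qquad p^\tau=(p_{n+1})_+,\qquad q^\tau=s^*(p^\tau).
$$

\subsection{Assumptions and main results}

We work under the standing assumptions of \cite{JKT} and add none. Thus $s$ is proper, convex, lower semi-continuous and superlinear. It is infinite on $(-\infty,0)$ and nondecreasing on $[0,\infty)$, with $s(0)=0$ and $s(z)/z\to0$ as $z\to0^+$. The growth term satisfies:
\begin{itemize}
\item[(G1)] $G(0,x)>0$ for every $x$;
\item[(G2)] $G$ is $L$-Lipschitz in each variable and nonincreasing in the first;
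\item[(G3)] for every $x$, the function $G(\cdot,x)$ has a zero in a fixed interval $[0,b_1]$;
\item[(G4)] $|G|\le B$ on $[0,\infty)\times\R^d$.
\end{itemize}
The datum $\rho_0\ge0$ is bounded and supported in a ball $B_{R_0}$, and $\partial s(\norm{\rho_0}_\infty)\neq\varnothing$. We fix a number $P\ge\max\{b_1,\inf\partial s(\norm{\rho_0}_\infty)\}$ and set $K:=\max\partial s^*(P)$, so that $\rho_0\le K$. Throughout, $\tau\le\min\{(2B)^{-1},T,e^{-2}\}$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d,s,G,P,R_0$ and $T$.

A \emph{very weak solution} of $(P)$ is a pair $(\rho,p)$ of bounded, nonnegative, compactly supported functions on $Q_T$ such that $p\in\partial s(\rho)$ a.e.\ and, with $q=s^*(p)$,
$$
\int_{Q_T}\rho\,\psi_t+q\,\Delta\psi+\rho\,G(p,x)\psi+\int\rho_0\,\psi(\cdot,0)=0\qquad\hbox{for all }\psi\in C_c^\infty(\R^d\times[0,T)).
$$

\begin{theorem}[Convergence]\label{main1}
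The problem $(P)$ has exactly one very weak solution $(\rho,p)$. Moreover $\rho\in C([0,T];L^1)$, and as $\tau\to0$,
\begin{itemize}
\item[(a)] $\sup_{t\le T}\norm{\rho^\tau(t)-\rho(t)}_{L^1}\to0$;
\item[(b)] $p^\tau\to p$, $q^\tau\to q$ and $\mu^\tau\to\rho\,G(p,x)$ in $L^r(Q_T)$ for every $r<\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}[Error estimate]\label{main2}
If $\rho_0\in BV$, then
$$
\sup_{t\le T}\norm{\rho^\tau(t)-\rho(t)}_{L^1}+\norm{q^\tau-q}_{L^1(Q_T)}+\norm{\mu^\tau-\rho\,G(p,x)}_{L^1(Q_T)}\le C\Big(\tau\log\frac1\tau\Big)^{1/4},
$$
where $C$ also depends on $\norm{\rho_0}_{BV}$.
\end{theorem}

For $s=s_\infty$ we have $q=p$, so this estimates the pressure itself. For the R\'enyi energies we can drop the $BV$ assumption and reach the optimal order.

\begin{theorem}[R\'enyi energies]\label{main3}
If $s=s_m$ with $1<m<\infty$, then
$$
\sup_{t\le T}\norm{\rho^\tau(t)-\rho(t)}_{H^{-1}(\R^d)}^2+\norm{q^\tau-q}_{L^2(Q_T)}^2+\norm{\rho^\tau-\rho}_{L^{m+1}(Q_T)}^{m+1}\le C\tau .
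$$
\end{theorem}

\begin{theorem}[Lower bounds]\label{main4}
Let $G$ satisfy {\rm(G1)--(G4)}. In each of the following cases there are initial data $\rho_0$, depending on $\tau$ but with $P$ and $R_0$ fixed, for which the stated bound holds for all small $\tau$.
\begin{itemize}
\item[(a)] If $s=s_m$ with $1<m<\infty$, then $\norm{\rho^1-\rho(\tau)}_{H^{-1}(\R^d)}\ge c\,\tau^{1/2}$.
\item[(b)] If $s(z)=(z-1)_+$ on $[0,2]$ and $s=+\infty$ elsewhere, then $\norm{\rho_0}_{BV}\le C$ and $\sup_{t<\tau}\norm{\rho^\tau(t)-\rho(t)}_{L^1}\ge c\,\tau^{1/3}$.
\end{itemize}
\end{theorem}

Hence the $H^{-1}$ bound in Theorem \ref{main3} is sharp. The best exponent in Theorem \ref{main2} lies between $1/4$ and $1/3$, and we have not been able to close this gap. We note that (b) comes from the time regularity of $\rho$, so it applies to any approximation that is constant on $[0,\tau)$.

\medskip

Let us describe the ideas and their origins. The $L^1$-contraction principle of \cite{JKT2} rests on an inclusion between preimages of optimal maps. We combine this inclusion with a concave weight. The result is a Kato inequality in which the difference of the pressures appears as a dissipation. Applied to a time shift of a discrete solution, it gives the missing compactness of the pressure.

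The error estimates face a different obstacle. The consistency error is small only in negative norms, whereas the growth term is monotone only in $L^1$. We therefore pass through an intermediate problem in which the source is frozen. We compare the scheme with this problem in $H^{-1}$, and this problem with $(P)$ in $L^1$. The $H^{-1}$ comparison uses a convexity argument of Nochetto, Savar\'e and Verdi \cite{NSV}. Interpolation between $H^{-1}$ and $BV$ was used for the incompressible limit in \cite{DDP}. The time regularity of $\rho$ comes from a scaling argument in the spirit of B\'enilan and Crandall \cite{BC}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects what we need from \cite{JKT}. Section \ref{sec:kato} proves the discrete Kato inequality and the resulting equicontinuity estimates. In Section \ref{sec:limit} we treat the continuum problem and prove Theorem \ref{main1}. Section \ref{sec:error} contains the proofs of Theorems \ref{main2} and \ref{main3}, and Section \ref{sec:lower} that of Theorem \ref{main4}.

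\section{Preliminary Results}\label{sec:prelim}

We use the following facts about the scheme. The numbering refers to the arXiv version of \cite{JKT}.

\begin{prop}[{\cite[Proposition 3.2, Corollaries 3.6, 5.2 and 5.3]{JKT}}]\label{known}
There are $R_1,R_2$, depending only on $d,s,G,K$, with the following property. Let $0\le\rho^0\le K$ be supported in $B_r$, and let the domain be sufficiently large. Then $\rho^n$ does not depend on the domain and is supported in $B_{r+R_1+R_2n\tau}$. Moreover $p_{n+1}\le P$, and
$$
\rho^{n+1}\in\partial s^*(p_{n+1}),\quad \mu^{n+1}=\rho^nG(p_{n+1}^c,\cdot),\quad(\id+\tau\nabla p_{n+1})_\#\rho^{n+1}=\rho^n+\tau\mu^{n+1}.
$$
\end{prop}

We only consider times up to $3T$, and data $0\le\rho^0\le K$ supported in $B_{R_0+R_1+3R_2T}$. The corresponding sequences are called \emph{discrete solutions}. We fix $R$ so that all of them are supported in $\Omega':=B_{R-2}$, and we put $\Omega:=B_R$.

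The function $s^*$ vanishes on $(-\infty,0]$ and is strictly increasing on $[0,\infty)$. Hence $\rho^{n+1}=0$ a.e.\ on $\{p_{n+1}<0\}$, and $\rho^{n+1}>0$ a.e.\ on $\{p_{n+1}>0\}$. We may therefore replace $p_{n+1}$ by its positive part, extended by zero. This keeps $p_{n+1}+|x|^2/(2\tau)$ convex. It does not change $\nabla p_{n+1}$ at $\rho^{n+1}$-a.e.\ point. By the first identity in \eqref{ctrans} below, it does not change $p_{n+1}^c$ at $\rho^n$-a.e.\ point either. With this convention, each $(\rho^n,\rho^{n+1},p_{n+1})$ is a step in the following sense.

\begin{definition}
A \emph{step} for $G$ is a triple $(\rho,\rho^*,p)$ of bounded, nonnegative, compactly supported functions such that $p+|x|^2/(2\tau)$ is convex, $\rho^*\in\partial s^*(p)$ a.e., and
$$
(\id+\xi)_\#\rho^*=\tilde\rho:=\rho+\tau\mu,\qquad\hbox{where }\ \xi:=\tau\nabla p,\quad\mu:=\rho\,G(p^c,\cdot).
$$
We write $q:=s^*(p)$ and $I:=\int\rho^*|\nabla p|^2$.
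\end{definition}

We record some properties of a step. First, $\frac12\rho\le\tilde\rho\le\frac32\rho$. By convexity, a.e.\ $x$ minimizes $p+c(\cdot,x+\xi(x))$, so that
\begin{equation}\label{ctrans}
p(x)+\frac{|\xi(x)|^2}{2\tau}=p^c(x+\xi(x))\le p(x+\xi(x)).
\end{equation}
In particular $|\xi|^2\le2P\tau$ if $p\le P$. For a.e.\ $y$, the Lipschitz function $p^c$ is differentiable at $y$, and then $p+c(\cdot,y)$ has a unique minimizer $T_p(y)$. Since $\tilde\rho$ is absolutely continuous, $T_p(x+\xi(x))=x$ for $\rho^*$-a.e.\ $x$. Next, $\nabla p=0$ a.e.\ on each level set of $p$, and $s^*$ has at most countably many corners. Hence $\nabla q=\rho^*\nabla p$ a.e. Finally, McCann's theorem \cite{McC} bounds the $L^r$ norms along a displacement interpolation by those of its endpoints. Letting $r\to\infty$, we get
\begin{equation}\label{mccann}
(\id+\theta\xi)_\#\rho^*\le\tfrac32K\qquad\hbox{for }0\le\theta\le1,\hbox{ provided }\rho,\rho^*\le K.
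\end{equation}

Set $\bar q:=s^*(P)$. The points $(a,s^*(b))$ with $0\le b\le P$ and $a\in\partial s^*(b)$ form a monotone curve from $(0,0)$ to $(K,\bar q)$. We extend it by horizontal half-lines to a maximal monotone graph $\phi=\partial e$ on $\R$. The function $e$ is convex and $\bar q$-Lipschitz, and $q^\tau\in\phi(\rho^\tau)$ a.e.

The monotonicity of the growth term will be used in the following form.

\begin{lemma}\label{growth}
If $p_i\ge0$, $\rho_i\in\partial s^*(p_i)$ and $q_i=s^*(p_i)$ for $i=1,2$, then
$$
\rho_1G(p_1,x)-\rho_2G(p_2,x)\le B|\rho_1-\rho_2|+L(q_2-q_1)_+ .
$$
\end{lemma}

\begin{proof}
The left side equals $(\rho_1-\rho_2)G(p_2,x)+\rho_1(G(p_1,x)-G(p_2,x))$. The last term is nonpositive if $p_1\ge p_2$. Otherwise it is at most $L\rho_1(p_2-p_1)\le L(q_2-q_1)$, by convexity of $s^*$.
\end{proof}

We write $\norm{\cdot}_r$ for the spatial $L^r$ norm and $\delta_yu:=u(\cdot+y)-u$. We let $\chi_\e$ be a standard mollifier supported in $B_\e$.

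\section{A Kato Inequality for the Scheme}\label{sec:kato}

In this section we compare two steps, estimate the consistency error, and deduce equicontinuity of the densities and of the pressures.

\subsection{The Kato inequality}

For $\zeta\equiv1$, the next result is a version of the contraction principle of \cite{JKT2}. The new term is the one containing $\Delta\zeta$.

\begin{prop}\label{kato}
For $i=1,2$, let $(\rho_i,\rho_i^*,p_i)$ be a step for a function $G_i$ satisfying {\rm(G2)} and {\rm(G4)}. Let $\e:=\sup_{z\ge0,\,x}|G_1-G_2|$, and let $\zeta\in C^2(\R^d)$ be nonnegative on the supports of $\rho_1$ and $\rho_2$. Then
\begin{multline*}
\int\zeta\,(\rho_1^*-\rho_2^*)_+-\tau\int\Delta\zeta\,(q_1-q_2)_+\\
\le\int\zeta\big[(1+\tau B)(\rho_1-\rho_2)_++\tau\e\rho_2\big]+\frac{\tau^2}2\norm{D^2\zeta}_\infty(I_1+I_2).
\end{multline*}
\end{prop}

\begin{proof}
Let $A:=\{p_1>p_2\}\cup\{p_1=p_2,\ \rho_1^*>\rho_2^*\}$. By monotonicity of $\partial s^*$, and since $\{p_1>p_2\}=\{q_1>q_2\}$, we have a.e.
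\begin{equation}\label{onA}
1_A(\rho_1^*-\rho_2^*)=(\rho_1^*-\rho_2^*)_+,\qquad 1_A\nabla(q_1-q_2)=\nabla(q_1-q_2)_+ .
\end{equation}
Set $V_i:=T_{p_i}^{-1}(A)$. We claim that, up to a null set,
\begin{equation}\label{inclusion}
V_1\subset V_2\cap\{p_1^c\ge p_2^c\}.
\end{equation}
Take $y\in V_1$ at which both $x_i:=T_{p_i}(y)$ are defined. Since $x_1\in A$,
$$
p_1^c(y)=p_1(x_1)+c(x_1,y)\ge p_2(x_1)+c(x_1,y)\ge p_2^c(y).
$$
If $p_1^c(y)=p_2^c(y)$, then $x_1$ also minimizes $p_2+c(\cdot,y)$, so $x_2=x_1\in A$. Otherwise
$$
p_2(x_2)+c(x_2,y)=p_2^c(y)<p_1^c(y)\le p_1(x_2)+c(x_2,y),
$$
and again $x_2\in A$. This proves \eqref{inclusion}.

By the pushforward relation and Taylor's formula,
$$
\int_{V_i}\zeta\tilde\rho_i=\int_A\zeta(x+\xi_i)\rho_i^*=\int_A\zeta\rho_i^*+\tau\int_A\nabla\zeta\cdot\nabla q_i+r_i,\qquad|r_i|\le\frac{\tau^2}2\norm{D^2\zeta}_\infty I_i .
$$
We subtract these two identities, use \eqref{onA} and \eqref{inclusion}, and integrate by parts. This bounds the left side of the asserted inequality by $\int_{V_1}\zeta(\tilde\rho_1-\tilde\rho_2)+|r_1|+|r_2|$. On $V_1$ we have $G_1(p_1^c,\cdot)\le G_1(p_2^c,\cdot)\le G_2(p_2^c,\cdot)+\e$. Hence $\tilde\rho_1-\tilde\rho_2\le(1+\tau B)(\rho_1-\rho_2)_++\tau\e\rho_2$ there, and the proof is complete.
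\end{proof}

\subsection{Dissipation and consistency}

Consider a discrete solution. We let
$$
q_n:=s^*(p_n),\qquad I_n:=\int\rho^n|\nabla p_n|^2,\qquad f_n:=\rho^nG(p_n,\cdot),
$$
and $\Lambda_N:=N\tau+\norm{\rho^N-\rho^0}_1$. Note that $\tau\le\Lambda_N\le C$ for $N\ge1$. For $v\in\phi(u)$ and $a\in\R$ we define
$$
H(a\,|\,u,v):=e(a)-e(u)-v(a-u)\ge0.
$$

\begin{lemma}\label{energy}
We have
$$
\sum_{n=0}^{N-1}\Big[\tau I_{n+1}+\int\rho^n(p_{n+1}-p_{n+1}^c)+\int H(\rho^n\,|\,\rho^{n+1},q_{n+1})\Big]\le C\Lambda_N .
$$
\end{lemma}

\begin{proof}
For a single step, \eqref{ctrans} and the relation $p\in\partial s(\rho^*)$ give
$$
\frac\tau2I+\int\tilde\rho\,(p-p^c)=\int p\,(\tilde\rho-\rho^*)\le\int\big[s(\rho)-s(\rho^*)\big]+C\tau .
$$
Also by \eqref{ctrans}, $\int q\,(\tilde\rho-\rho^*)=\int\rho^*\,[q(x+\xi)-q(x)]\ge0$. Therefore
$$
\int H(\rho\,|\,\rho^*,q)\le\int\big[e(\rho)-e(\rho^*)\big]+C\tau .
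$$
We sum over $n$, using that $p\ge p^c$, that $\rho\le2\tilde\rho$, and that $s$ and $e$ are Lipschitz on $[0,K]$.
\end{proof}

The consistency error is
$$
\cR_{n+1}:=\frac{\rho^{n+1}-\rho^n}{\tau}-\Delta q_{n+1}-f_{n+1}\in H^{-1}(\Omega).
$$
Let $f^\tau$ and $\cR^\tau$ be the piecewise constant interpolations, defined as $\rho^\tau$ was. Let $\check\rho$ be the piecewise affine interpolation with $\check\rho(n\tau)=\rho^n$. Then
\begin{equation}\label{approxeq}
\partial_t\check\rho=\Delta q^\tau+f^\tau+\cR^\tau .
\end{equation}

\begin{lemma}\label{consistency}
There are functions $0\le\nu_n\le C$, vanishing outside $\Omega'$, with $\int\nu_n=\tau I_n/2$, such that for all $\varphi\in W^{1,\infty}(\Omega)\cap H^2(\Omega)$,
$$
|\langle\cR_n,\varphi\rangle|\le\int\nu_n|D^2\varphi|+C\tau(1+I_n)\norm{\varphi}_{W^{1,\infty}(\Omega)}.
$$
\end{lemma}

\begin{proof}
By mollification we may assume that $\varphi$ is smooth. For a single step, with $f=\rho^*G(p,\cdot)$,
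$$
\langle\cR,\varphi\rangle=-\frac1\tau\int\rho^*\big[\varphi(x+\xi)-\varphi(x)-\xi\cdot\nabla\varphi(x)\big]+\int(\mu-f)\varphi .
$$
By Taylor's formula, the first term is bounded by $\int\nu|D^2\varphi|$, where
$$
\nu:=\frac1\tau\int_0^1(1-\theta)\,(\id+\theta\xi)_\#\big(\rho^*|\xi|^2\big)\,d\theta .
$$
Clearly $\int\nu=\tau I/2$, and $\nu$ vanishes outside the convex set $\Omega'$. The bound $\nu\le C$ follows from $|\xi|^2\le2P\tau$ and \eqref{mccann}. For the second term, we write $\rho=\tilde\rho-\tau\mu$ and use \eqref{ctrans} to get
$$
\int\mu\varphi=\int\rho^*\varphi(x+\xi)\,G\Big(p+\frac{|\xi|^2}{2\tau},x+\xi\Big)+O(\tau\norm{\varphi}_\infty).
$$
The last integral differs from $\int f\varphi$ by at most $C\norm{\varphi}_{W^{1,\infty}}\int\rho^*(|\xi|+|\xi|^2/\tau)$, and $\int\rho^*(|\xi|+|\xi|^2/\tau)\le C\tau(1+I)$.
\end{proof}

\subsection{Stability and equicontinuity}

Let $\omega(\e):=\e+\sup_{|y|\le\e}\norm{\delta_y\rho^0}_1$.

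\begin{corollary}\label{stability}
Any two discrete solutions satisfy
\begin{equation}\label{stab}
\max_n\norm{\rho_1^n-\rho_2^n}_1\le C\norm{\rho_1^0-\rho_2^0}_1,\qquad\sum_n\tau\norm{q_{1,n}-q_{2,n}}_1\le C\big(\norm{\rho_1^0-\rho_2^0}_1+\tau\big).
\end{equation}
Every discrete solution satisfies
\begin{gather}
\norm{\delta_y\rho^n}_1\le C\omega(|y|),\qquad\norm{\rho^{n+k}-\rho^n}_1\le C\omega\big((k\tau)^{1/3}\big),\label{moduli}\\
\sum_n\tau\norm{\nabla q_n}_2^2\le C,\qquad\sum_n\tau\norm{\mu^n-f_n}_1\le C\omega(\tau^{1/3}).\label{sourcecons}
\end{gather}
\end{corollary}

\begin{proof}
The first bound in \eqref{stab} follows by iterating Proposition \ref{kato} with $\zeta=1$. For the second we take $\zeta=R^2-|x|^2$, so that $\Delta\zeta=-2d$, and sum over $n$:
$$
2d\sum_n\tau\norm{(q_{1,n}-q_{2,n})_+}_1\le C\max_n\norm{\rho_1^n-\rho_2^n}_1+\tau\sum_n\tau(I_{1,n}+I_{2,n}).
$$
The last term is at most $C\tau$ by Lemma \ref{energy}. We then exchange the two solutions.

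A translate by $y$ of a step for $G$ is a step for $G(\cdot,\cdot+y)$. So Proposition \ref{kato} with $\zeta=1$ and $\e\le L|y|$ gives the first bound in \eqref{moduli}. Next let $z=\rho^k-\rho^0$ with $k\ge1$. By \eqref{approxeq} and Lemmas \ref{energy} and \ref{consistency}, we have $|\int z\varphi|\le Ck\tau\norm{\varphi}_{W^{2,\infty}}$. Hence, for $\e=(k\tau)^{1/3}$,
$$
\norm{z}_1\le\norm{z-z*\chi_\e}_1+\norm{z*\chi_\e}_1\le C\omega(\e)+Ck\tau\e^{-2}\le C\omega(\e).
$$
By \eqref{stab}, the same bound holds for $\rho^{n+k}-\rho^n$.

Finally, $\norm{\nabla q_n}_2^2\le KI_n$ and
$$
|\mu^{n+1}-f_{n+1}|\le B|\rho^{n+1}-\rho^n|+L\rho^n(p_{n+1}-p_{n+1}^c).
$$
So \eqref{sourcecons} follows from Lemma \ref{energy} and \eqref{moduli}.
\end{proof}

\section{Continuum Limit}\label{sec:limit}

\subsection{The equation with a given source}

Let $\cS$ be the inverse of $-\Delta$ on $\Omega$ with zero Dirichlet data, and let $\norm{z}_{-1}:=\norm{\nabla\cS z}_2$. Take $u_0\in L^\infty(\Omega)$ and $f\in L^\infty(\Omega\times(0,T))$, extended by zero outside $\Omega$. We consider
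$$
u_t=\Delta v+f,\quad v\in\phi(u)\ \hbox{ in }\Omega\times(0,T),\qquad v=0\ \hbox{ on }\partial\Omega,\qquad u(0)=u_0.\leqno(D)
$$
A solution is a bounded pair $(u,v)$ with $v\in\phi(u)$ a.e.\ and $\cS u(t)=\cS u_0+\int_0^t(\cS f-v)$ for a.e.\ $t$. Suppose that $(\rho,p)$ is a very weak solution of $(P)$, with compact support in $\Omega$ and $p\le P$. Then $(\rho,q)$ solves $(D)$ with $f=\rho\,G(p,x)$.

The next proposition belongs to the standard $L^1$ theory; see \cite{Car,Igb,Vaz}. We include a proof, since we need the precise set in (a).

\begin{prop}\label{cont}
The problem $(D)$ has a unique solution. It satisfies $u\in C([0,T];L^1)$ and $\norm{u}_\infty\le\norm{u_0}_\infty+T\norm{f}_\infty$. Moreover:
\begin{itemize}
\item[(a)] For two solutions, with $A:=\{u_1\ge u_2,\ v_1\ge v_2\}$,
$$
\norm{(u_1-u_2)_+(t)}_1+\int_0^t\norm{(v_1-v_2)_+}_1\le C\norm{(u_1-u_2)_+(0)}_1+C\int_0^t\!\int 1_A(f_1-f_2)_+ .
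$$
\item[(b)] For $|y|<1$, with $C$ also depending on $\norm{u_0}_\infty$ and $\norm{f}_\infty$,
$$
\norm{\delta_yu(t)}_{L^1(\Omega')}\le\norm{\delta_yu_0}_1+\int_0^t\norm{\delta_yf}_1+C|y| .
$$
\end{itemize}
\end{prop}

\begin{proof}
Consider two solutions with the same data. Then $w=\cS(u_1-u_2)$ belongs to $W^{1,\infty}(0,T;L^2)\cap L^\infty(0,T;H^2\cap H_0^1)$, and $w_t=v_2-v_1$. Thus
$$
\frac12\frac d{dt}\norm{\nabla w}_2^2=-\int(u_1-u_2)(v_1-v_2)\le0.
$$
So $w=0$, which proves uniqueness.

For existence, let $\phi_k$ be the convolution of $\phi$ with a mollifier supported in $(0,1/k)$, plus $\id/k$. Then $\phi_k(0)=0$. Approximate $u_0$ and $f$ in $L^1$ by smooth compactly supported $u_{0,k}$ and $f_k$, without increasing the sup norms. The regularized problem is uniformly parabolic and has a classical solution $u_k$, which obeys the stated $L^\infty$ bound. Testing with $v_k=\phi_k(u_k)$ bounds $\nabla v_k$ in $L^2$. Two classical solutions $u_k,u_k'$ satisfy Kato's inequality
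\begin{equation}\label{classical}
\partial_t(u_k-u_k')_+\le\Delta(v_k-v_k')_++1_{\{u_k>u_k'\}}(f_k-f_k').
\end{equation}
We test it with $1+R^2-|x|^2$. The boundary term has a favorable sign, and we obtain (a) for the approximations.

Next we take for $u_k'$ a spatial translate of $u_k$, and test with a cutoff $\zeta\in C_c^\infty(\Omega)$. Since $\iint|\Delta\zeta|\,|\delta_yv_k|\le C_\zeta|y|$, we obtain (b) and its analogue on every compact subset of $\Omega$. As $\partial_tu_k$ is bounded in $L^\infty(0,T;H^{-2})$, the sequence $u_k$ is precompact in $C([0,T];L^1)$. Applying (a) to $u_k$ and its time translates, we see that $v_k$ is equicontinuous in time in $L^1(\Omega\times(0,T))$. With the gradient bound, $v_k$ is precompact in this space.

Every limit point solves $(D)$, so the whole sequence converges. Along an a.e.\ convergent subsequence we have $\limsup 1_{\{u_k>u_k'\}}\le1_A$, because $u_k>u_k'$ implies $v_k>v_k'$. Hence (a) and (b) pass to the limit.
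\end{proof}

\subsection{Convergence of the scheme}

\begin{proof}[Proof of Theorem \ref{main1}]
Take two very weak solutions, and enlarge $P$ and $R$ so that both solve $(D)$. By Lemma \ref{growth}, the difference of their sources is at most $B|\rho_1-\rho_2|$ on $\{q_1\ge q_2\}$. Proposition \ref{cont}(a), applied in both orders, and Gronwall's inequality give $\rho_1=\rho_2$ and $q_1=q_2$. Since $s^*$ is injective on $[0,\infty)$, we also have $p_1=p_2$.

Now take any sequence $\tau\to0$. By \eqref{moduli} and the Arzel\`a--Ascoli argument, a subsequence of $\rho^\tau$ converges in $L^1$, uniformly in time, to some $\rho\in C([0,T];L^1)$. The functions $\check\rho$ have the same limit. We apply \eqref{stab} to the discrete solutions $(\rho^{n+k})_n$ and $(\rho^n)_n$, with $k=\lfloor h/\tau\rfloor$ and with $k=\lfloor h/\tau\rfloor+1$. Using \eqref{moduli}, we find
$$
\int_0^{T-h}\norm{q^\tau(t+h)-q^\tau(t)}_1\,dt\le C\omega\big((h+\tau)^{1/3}\big).
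$$
Also $\nabla q^\tau$ is bounded in $L^2$ by \eqref{sourcecons}. So a further subsequence of $q^\tau$ converges in $L^1(Q_T)$ and a.e.\ to some $q$.

The inverse of $s^*:[0,P]\to[0,\bar q]$ is continuous. Hence $p^\tau\to p$ a.e., where $q=s^*(p)$. Since $\partial s$ is closed, $p\in\partial s(\rho)$ a.e. It follows that $f^\tau\to\rho\,G(p,x)$ in $L^1(Q_T)$, and by \eqref{sourcecons} the same is true of $\mu^\tau$. By Lemmas \ref{energy} and \ref{consistency}, $\cR^\tau\to0$ as a distribution. Passing to the limit in \eqref{approxeq}, we see that $(\rho,p)$ is a very weak solution.

By uniqueness the whole family converges. The uniform bounds upgrade the convergence from $L^1$ to $L^r$.
\end{proof}

For $BV$ data, the solution is Lipschitz in time away from $t=0$.

\begin{lemma}\label{timereg}
Let $\rho_0\in BV$, and allow $C$ to depend on $\norm{\rho_0}_{BV}$. For $0<h\le t\le T$,
$$
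\norm{\rho(t)}_{BV}\le C,\qquad\norm{\rho(t)-\rho_0}_1\le Ct^{1/3},\qquad\norm{\rho(t+h)-\rho(t)}_1\le C\,\frac ht .
$$
\end{lemma}

\begin{proof}
We use the solution on $[0,2T]$. Since $\omega(\e)\le C\e$, the first two bounds hold on this interval by \eqref{moduli} and Theorem \ref{main1}.

For the third, let $\lambda^2=1+h/t$, and define $\rho_\lambda(x,\sigma)=\rho(\lambda x,\lambda^2\sigma)$ and likewise $p_\lambda$. The pair $(\rho_\lambda,s^*(p_\lambda))$ solves $(D)$ with source $\lambda^2\rho_\lambda G(p_\lambda,\lambda x)$. This source differs from $\rho_\lambda G(p_\lambda,x)$ by at most $C(\lambda-1)$. Proposition \ref{cont}(a), Lemma \ref{growth} and Gronwall's inequality give
$$
\norm{\rho_\lambda(t)-\rho(t)}_1\le C\norm{\rho_0(\lambda\,\cdot)-\rho_0}_1+C(\lambda-1).
$$
For $u$ supported in $\Omega$ we have $\norm{u(\lambda\,\cdot)-u}_1\le C(\lambda-1)\norm{u}_{BV}$. We apply this to $\rho_0$ and to $\rho(t+h)$, and note that $\lambda-1\le h/t$.
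\end{proof}

\section{Error Estimates}\label{sec:error}

\subsection{Comparison in $H^{-1}$}

We first estimate the consistency error on test functions with bounded Laplacian.

\begin{lemma}\label{residual}
Let $\sigma\in L^\infty(\Omega\times(0,N\tau))$ and $2\le r<\infty$. Then
\begin{equation}\label{res1}
\int_0^{N\tau}|\langle\cR^\tau,\cS\sigma\rangle|\,dt\le Cr(\tau\Lambda_N)^{1-1/r}\norm{\sigma}_{L^r}+C\tau\Lambda_N\norm{\sigma}_{L^\infty},
\end{equation}
where the norms are taken in space-time. In particular,
\begin{equation}\label{res2}
\int_0^{N\tau}|\langle\cR^\tau,\cS\sigma\rangle|\,dt\le C\tau\log(1/\tau)\,\Lambda_N\norm{\sigma}_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
For $r\ge2$, the constant in the Calder\'on--Zygmund inequality is $O(r)$ \cite[Chapter II]{Ste}. Since $\cS\sigma$ differs from the Newtonian potential of $\sigma$ by a harmonic function, we get
$$
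\norm{D^2\cS\sigma}_{L^r(\Omega')}\le Cr\norm{\sigma}_r .
$$
Also $\norm{\cS\sigma}_{W^{1,\infty}}\le C\norm{\sigma}_\infty$. By Lemmas \ref{energy} and \ref{consistency}, the interpolation $\nu^\tau$ of the $\nu_n$ satisfies $\nu^\tau\le C$ and $\iint\nu^\tau\le C\tau\Lambda_N$. So its norm in $L^{r/(r-1)}$ is at most $C(\tau\Lambda_N)^{1-1/r}$. Now \eqref{res1} follows from Lemma \ref{consistency} and H\"older's inequality. For \eqref{res2}, take $r=\log(1/\tau)$ and use $\Lambda_N\ge\tau$.
\end{proof}

\begin{lemma}\label{hminus}
Let $(u,v)$ solve $(D)$ with datum $\rho^0$ and source $f$. Set $z=\check\rho-u$ and $w=\cS z$. Then for $t\le N\tau$,
\begin{multline*}
\frac12\norm{z(t)}_{-1}^2+\int_0^t\!\int\big[H(\check\rho\,|\,u,v)+H(u\,|\,\rho^\tau,q^\tau)\big]\\
\le C\tau\Lambda_N+\int_0^t\!\int(f^\tau-f)w+\int_0^t|\langle\cR^\tau,w\rangle| .
\end{multline*}
\end{lemma}

\begin{proof}
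By \eqref{approxeq},
\begin{equation}\label{wt}
w_t=-(q^\tau-v)+\cS(f^\tau-f)+\cS\cR^\tau .
\end{equation}
We multiply by $z$, integrate, and use the identity
$$
z\,(q^\tau-v)=H(\check\rho\,|\,u,v)+H(u\,|\,\rho^\tau,q^\tau)-H(\check\rho\,|\,\rho^\tau,q^\tau).
$$
On $[n\tau,(n+1)\tau)$, convexity gives $H(\check\rho\,|\,\rho^\tau,q^\tau)\le H(\rho^n\,|\,\rho^{n+1},q_{n+1})$. By Lemma \ref{energy}, the space-time integral of this term is at most $C\tau\Lambda_N$.
\end{proof}

\subsection{R\'enyi energies}

\begin{proof}[Proof of Theorem \ref{main3}]
Here $q=\rho^m$, and $e(a)=a^{m+1}/(m+1)$ up to a constant on $[0,K]$. Taylor's formula gives, for $a,b\in[0,K]$,
$$
H(a\,|\,b,b^m)\ge c(a+b)^{m-1}(a-b)^2\ge c\big(|a-b|^{m+1}+|a^m-b^m|^2\big).
$$
We apply Lemma \ref{hminus} with $(u,v)=(\rho,q)$ and $f=\rho\,G(p,x)$. The integral on its left side controls the space-time integrals of $|z|^{m+1}$, $|\rho^\tau-\rho|^{m+1}$ and $|q^\tau-q|^2$.

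For the consistency term we use \eqref{res1} with $r=m+1$ and $\sigma=z1_{(0,t)}$. By Young's inequality, for any $\e>0$,
$$
\int_0^t|\langle\cR^\tau,w\rangle|\le\e\int_0^t\!\int|z|^{m+1}+C_\e\tau .
$$

For the source term, let $g(a,x):=a\,[G(s'(a),x)-G(0,x)]$. Then $|\partial_ag|\le Ca^{m-1}$, and therefore
$$
f^\tau-f=G(0,x)(\rho^\tau-\rho)+O(|q^\tau-q|).
$$
Multiplication by the bounded Lipschitz function $G(0,\cdot)$ is bounded on $H_0^1(\Omega)$. Hence
$$
\int(f^\tau-f)w\le\e\norm{q^\tau-q}_2^2+C_\e\norm{z}_{-1}^2+C\norm{\rho^\tau-\check\rho}_{-1}^2 .
$$
To bound the last term, note that by \eqref{mccann} each step satisfies
$$
\Big|\int\varphi\,(\tilde\rho-\rho^*)\Big|\le\int_0^1\!\int\rho^*|\xi|\,|\nabla\varphi|(x+\theta\xi)\,dx\,d\theta\le C\tau I^{1/2}\norm{\nabla\varphi}_2 .
$$
Since $\tau I\le C$ and $|\tilde\rho-\rho|\le C\tau$, this yields $\norm{\rho^\tau-\check\rho}_{-1}^2\le C\tau$.

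We now fix $\e$ small and conclude by Gronwall's inequality. The norm $\norm{\cdot}_{-1}$ is equivalent to that of $H^{-1}(\R^d)$ on functions supported in $\Omega'$.
\end{proof}

\subsection{General energies}

We first treat data for which the solution is Lipschitz in time. The general case will follow by restarting the scheme at dyadic times.

\begin{prop}\label{local}
Let $t_*=N\tau\le T$. Let $(\rho^n)$ be a discrete solution, and let $(\rho,p)$ solve $(P)$ with datum $\rho^0$. Suppose that
$$
\norm{\rho^0}_{BV}\le V,\qquad\norm{\rho(h)-\rho^0}_1\le Vh/t_*\quad\hbox{for }0\le h\le t_* .
$$
Set $\eta:=\big(\tau\log(1/\tau)\,t_*^{1/3}\big)^{1/2}$ and $\gamma:=\eta^{1/2}+\tau/t_*$. Then, with $C$ also depending on $V$,
$$
\sup_{t\le t_*}\big(\norm{\check\rho-\rho}_1+\norm{\rho^\tau-\rho}_1\big)+\int_0^{t_*}\norm{q^\tau-q}_1\le C(\gamma+\tau^{1/3}).
$$
\end{prop}

\begin{proof}
Let $(u,v)$ solve $(D)$ with datum $\rho^0$ and the frozen source $f^\tau$. Set $z=\check\rho-u$ and $w=\cS z$. Note that $z$ is uniformly bounded and that $\eta\le C$.

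\medskip

\noindent\emph{Step 1: the densities $\check\rho$ and $u$.} By \eqref{moduli} we have $\Lambda_N\le Ct_*^{1/3}$. So Lemma \ref{hminus} and \eqref{res2} give
\begin{equation}\label{step1}
\sup_{t\le t_*}\norm{z(t)}_{-1}\le C\eta .
\end{equation}
Lemma \ref{growth} shows that $|\delta_yf^\tau|\le B|\delta_y\rho^\tau|+L|\delta_yq^\tau|+L|y|\rho^\tau(\cdot+y)$. By \eqref{moduli} and \eqref{sourcecons}, it follows that $\int_0^{t_*}\norm{\delta_yf^\tau}_1\le C|y|$. Proposition \ref{cont}(b) and \eqref{moduli} then yield $\norm{\delta_yz}_{L^1(\Omega')}\le C|y|$. Hence, for $\e<1$,
$$
\norm{z}_{L^1(\Omega')}\le\norm{z-z*\chi_\e}_{L^1(\Omega')}+\norm{z*\chi_\e}_{L^1(\Omega')}\le C\e+C\eta/\e .
$$
Choosing $\e=c\eta^{1/2}$, we obtain
\begin{equation}\label{step1b}
\sup_{t\le t_*}\norm{z(t)}_{L^1(\Omega')}\le C\eta^{1/2}.
\end{equation}

\medskip

\noindent\emph{Step 2: time regularity of $q^\tau$ and $v$.} Let $k=\lceil\eta^{-1/2}\rceil$ and $h=t_*/k$. Then $h/t_*\le\eta^{1/2}$ and $k\le C\eta^{-1/2}$. The sources of $u$ and $\rho$ are bounded, so $\norm{u(t)-\rho(t)}_1\le Ct$ by Proposition \ref{cont}(a). The hypothesis on $\rho$ and \eqref{step1b} now give
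\begin{equation}\label{short}
\norm{u(t)-\rho^0}_1+\norm{\check\rho(t)-\rho^0}_1\le C\gamma\qquad\hbox{for }t\le\min\{h+\tau,t_*\}.
\end{equation}
Let $0<h'\le h$. A time shift by $h'$ within $[0,t_*)$ is a shift by $j$ steps, where $j$ takes at most two values and $j\tau\le\min\{h+\tau,t_*\}$. So \eqref{stab} and \eqref{short} show that
\begin{equation}\label{shift}
\int_0^{t_*-h'}\norm{g(t+h')-g(t)}_1\,dt\le C\gamma
\end{equation}
for $g=\rho^\tau$ and for $g=q^\tau$. By Lemma \ref{growth}, \eqref{shift} holds for $g=f^\tau$. We then apply Proposition \ref{cont}(a) to $u(\cdot+h')$ and $u$, and use \eqref{short} again. This gives \eqref{shift} for $g=v$.

\medskip

\noindent\emph{Step 3: the pressures $q^\tau$ and $v$.} Divide $[0,t_*]$ into $k$ intervals of length $h$, and let $\Pi$ denote averaging in time over each of them. For $g=q^\tau$ and $g=v$, \eqref{shift} gives
$$
\int_0^{t_*}\norm{g-\Pi g}_1\le\frac2h\int_0^h\!\int_0^{t_*-h'}\norm{g(t+h')-g(t)}_1\,dt\,dh'\le C\gamma .
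$$
Let $\sigma$ be the sign of $\Pi(q^\tau-v)$, which is constant in time on each interval. We multiply \eqref{wt} by $\sigma$, recalling that $f=f^\tau$ there. By \eqref{step1} and \eqref{res2},
$$
\int_0^{t_*}\norm{\Pi(q^\tau-v)}_1=\int_0^{t_*}\!\!\int\sigma\,(q^\tau-v)\le2k\sup_t\norm{w}_1+\int_0^{t_*}|\langle\cR^\tau,\cS\sigma\rangle|\le C(k\eta+\eta^2).
$$
The right side is at most $C\eta^{1/2}$. Altogether,
\begin{equation}\label{step3}
\int_0^{t_*}\norm{q^\tau-v}_1\le C\gamma .
\end{equation}

\medskip

\noindent\emph{Step 4: unfreezing the source.} Let $f=\rho\,G(p,x)$. On $\{v\ge q\}$, Lemma \ref{growth} gives
$$
f^\tau-f\le B|\rho^\tau-\rho|+L(q-q^\tau)_+\le B|\rho^\tau-\rho|+L|v-q^\tau| .
$$
In the same way, $f-f^\tau$ obeys the last bound on $\{v\le q\}$. By Proposition \ref{cont}(a) and \eqref{step3},
$$
\norm{(u-\rho)(t)}_1+\int_0^t\norm{v-q}_1\le C\gamma+C\int_0^t\norm{\rho^\tau-\rho}_1 .
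$$
The functions $\rho^\tau$, $\check\rho$ and $\rho$ vanish outside $\Omega'$. So \eqref{moduli} and \eqref{step1b} give
$$
\norm{\check\rho-\rho}_1+\norm{\rho^\tau-\rho}_1\le C(\tau^{1/3}+\eta^{1/2})+2\norm{u-\rho}_1 .
$$
Gronwall's inequality and \eqref{step3} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $t_{-1}=0$, and let $t_j=2^j\lceil\tau^{-1/4}\rceil\tau$ for $j\ge0$. Thus $\tau^{3/4}\le t_0\le2\tau^{3/4}$. We only consider indices with $t_j\le T$, and there are at most $C\log(1/\tau)$ of them.

Let $\rho_{(j)}$ and $q_{(j)}$ be the interpolations of the discrete solution started at time $t_j$ from $\rho(t_j)$. In particular $\rho_{(-1)}=\rho^\tau$. Define
$$
\mathcal E_j:=\sup_{[t_j,t_{j+1})}\norm{\rho_{(j)}-\rho}_1+\int_{t_j}^{t_{j+1}}\norm{q_{(j)}-q}_1 .
$$
Since $\rho$ is continuous in time, $\mathcal E_j$ also bounds the error of this discrete solution at the node $t_{j+1}$.

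By \eqref{moduli} and Lemma \ref{timereg}, $\mathcal E_{-1}\le Ct_0^{1/3}\le C\tau^{1/4}$. For $j\ge0$, Lemma \ref{timereg} shows that Proposition \ref{local} applies to the datum $\rho(t_j)$, with $t_*=t_j$ and $V\le C$. Hence
$$
\mathcal E_j\le C\Big[\big(\tau\log(1/\tau)\big)^{1/4}t_j^{1/12}+\frac\tau{t_j}+\tau^{1/3}\Big].
$$
We have $\sum_jt_j^{1/12}\le C$ and $\sum_{j\ge0}\tau/t_j\le2\tau^{1/4}$. Therefore
$$
\sum_j(\mathcal E_j+\tau)\le C\big(\tau\log(1/\tau)\big)^{1/4}.
$$

On $[t_j,t_{j+1})$ we write
$$
\rho^\tau-\rho=\sum_{i=0}^j\big(\rho_{(i-1)}-\rho_{(i)}\big)+\big(\rho_{(j)}-\rho\big),
$$
and we decompose $q^\tau-q$ in the same way. By \eqref{stab},
$$
\sup_{[t_i,T]}\norm{\rho_{(i-1)}-\rho_{(i)}}_1+\int_{t_i}^T\norm{q_{(i-1)}-q_{(i)}}_1\le C(\mathcal E_{i-1}+\tau).
$$
Summing over $i$ gives the bounds for $\rho^\tau$ and $q^\tau$. The bound for $\mu^\tau$ follows from these, Lemma \ref{growth} and \eqref{sourcecons}.
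\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both examples oscillate at the scale that a single time step fails to resolve.

\begin{proof}[Proof of Theorem \ref{main4}(a)]
Let $\kappa=1/(d(m-1)+2)$. Let $U$ be the Barenblatt solution of $U_t=\Delta U^m$ whose pressure at time $1$ is $\pi(x)=(1-\kappa|x|^2/2)_+$. It satisfies $U(x,t)=t^{-d\kappa}U(t^{-\kappa}x,1)$. On $\{\pi>0\}$ we have $x+\nabla\pi(x)=(1-\kappa)x$. This map pushes $U(\cdot,1)$ to $U(\cdot,a)$, where $a=(1-\kappa)^{1/\kappa}>0$. So, for $\tau=1$ and $G=0$, the triple $(U(\cdot,a),U(\cdot,1),\pi)$ is a step. The exact flow instead sends $U(\cdot,a)$ to $U(\cdot,1+a)\neq U(\cdot,1)$.

Choose $\ell$ such that $U(\cdot,1+a)$ is supported in $B_\ell$. Choose $\varphi\in C_c^\infty(B_\ell)$ with $\int\varphi\,[U(\cdot,1)-U(\cdot,1+a)]=1$. Let $x_j$ be the points of $2\ell\sqrt\tau\,\mathbb Z^d$ in the unit cube. For a function $g$ supported in $B_\ell$, set
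$$
g^\sharp(x):=\sum_jg\Big(\frac{x-x_j}{\sqrt\tau}\Big).
$$
We take $\rho_0=U(\cdot,a)^\sharp$. These data are bounded and supported in a fixed ball, uniformly in $\tau$.

The summands have disjoint supports, and $\pi^\sharp+|x|^2/(2\tau)$ is a maximum of convex functions. Hence $(\rho_0,U(\cdot,1)^\sharp,\pi^\sharp)$ is a step of size $\tau$ for $G=0$. Similarly, $U(\cdot,a+t/\tau)^\sharp$ solves $(D)$ with $f=0$ for $t\le\tau$. Proposition \ref{kato} with $\zeta=1$ and Proposition \ref{cont}(a) give
$$
\norm{\rho^1-U(\cdot,1)^\sharp}_1+\norm{\rho(\tau)-U(\cdot,1+a)^\sharp}_1\le C\tau .
$$
There are at least $c\tau^{-d/2}$ points $x_j$, so $\int\varphi^\sharp(\rho^1-\rho(\tau))\ge c-C\tau$. Since $\norm{\varphi^\sharp}_{H^1}\le C\tau^{-1/2}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}(b)]
For this energy, $q=0$ where $\rho<1$, and $q\ge1$ where $\rho>1$. Let $\delta=\tau^{1/3}$, and set
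$$
\rho_0=\big(1+\delta\sin(x_1/\delta)\big)1_{(0,1)^d},\qquad\varphi=\psi(x)\sin(x_1/\delta),
$$
where $\psi\in C_c^\infty((0,1)^d)$ is a fixed nonzero function with $0\le\psi\le1$. Then $\norm{\rho_0}_{BV}\le C$ and $\Delta\varphi=-\delta^{-2}\varphi+O(\delta^{-1})$. For small $\delta$ we also have $\int\varphi_+\ge c_0>0$.

Let $\beta:=\delta^{-1}\sup_{t\le\tau}\norm{\rho(t)-\rho_0}_1$. For $t\le\tau$, let $E_t$ be the part of the cube where $|\rho(t)-\rho_0|\ge\delta|\sin(x_1/\delta)|$. Then $\int_{E_t}|\varphi|\le\beta$. On the rest of the cube, $\rho(t)-1$ has the sign of $\sin(x_1/\delta)$, so $q\varphi\ge\varphi_+$ there. Hence $\int q\varphi\ge c_0-(1+\bar q)\beta$ for a.e.\ $t\le\tau$. Testing the equation with $\varphi$, we find
$$
\beta\delta\ge\int\varphi\,(\rho_0-\rho(\tau))\ge\delta^{-2}\int_0^\tau\!\int q\varphi-\frac{C\tau}{\delta}\ge\delta\big(c_0-(1+\bar q)\beta-C\delta\big).
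$$
Thus $\beta\ge c$ for small $\tau$. Since $\rho^\tau$ is constant on $[0,\tau)$, we conclude that $\sup_{t<\tau}\norm{\rho^\tau(t)-\rho(t)}_1\ge\beta\delta/2\ge c\,\tau^{1/3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BC} P. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to analysis and geometry, Johns Hopkins Univ. Press, 1981.

\bibitem{Car} J. Carrillo, \emph{Entropy solutions for nonlinear degenerate problems}, Arch. Ration. Mech. Anal. \textbf{147} (1999).

\bibitem{CDM} L. Chizat and S. Di Marino, \emph{A tumor growth model of Hele-Shaw type as a gradient flow}, ESAIM Control Optim. Calc. Var. \textbf{26} (2020).

\bibitem{DDP} N. David, T. D\k{e}biec and B. Perthame, \emph{Convergence rate for the incompressible limit of nonlinear diffusion-advection equations}, Ann. Inst. H. Poincar\'e C \textbf{40} (2023).

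\bibitem{GLM} T. Gallou\"et, M. Laborde and L. Monsaingeon, \emph{An unbalanced optimal transport splitting scheme for general advection-reaction-diffusion problems}, ESAIM Control Optim. Calc. Var. \textbf{25} (2019).

\bibitem{HR} W. Huang and X. Ruan, \emph{An Onsager variational scheme for pressure-driven tumor growth and Hele-Shaw limits}, arXiv:2607.03252.

\bibitem{Igb} N. Igbida, \emph{$L^1$-theory for Hele-Shaw flow with linear drift}, arXiv:2105.00182.

\bibitem{Jac} M. Jacobs, \emph{Existence of solutions to reaction cross diffusion systems}, arXiv:2107.12412.

\bibitem{JKT} M. Jacobs, I. Kim and J. Tong, \emph{Darcy's law with a source term}, Arch. Ration. Mech. Anal. \textbf{239} (2021); arXiv version of June 2020.

\bibitem{JKT2} M. Jacobs, I. Kim and J. Tong, \emph{The $L^1$-contraction principle in optimal transport}, arXiv:2006.09557.

\bibitem{JKO} R. Jordan, D. Kinderlehrer and F. Otto, \emph{The variational formulation of the Fokker--Planck equation}, SIAM J. Math. Anal. \textbf{29} (1998).

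\bibitem{KM} D. Kwon and A. R. M\'esz\'aros, \emph{Degenerate nonlinear parabolic equations with discontinuous diffusion coefficients}, arXiv:1907.11319.

\bibitem{McC} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997).

\bibitem{NSV} R. H. Nochetto, G. Savar\'e and C. Verdi, \emph{A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations}, Comm. Pure Appl. Math. \textbf{53} (2000).

\bibitem{PQV} B. Perthame, F. Quir\'os and J. L. V\'azquez, \emph{The Hele-Shaw asymptotics for mechanical models of tumor growth}, Arch. Ration. Mech. Anal. \textbf{212} (2014).

\bibitem{Ste} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem{Vaz} J. L. V\'azquez, \emph{The porous medium equation: mathematical theory}, Oxford Univ. Press, 2007.

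\end{thebibliography}

\end{document}
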